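\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemme}{Lemma}
\newtheorem{prop}{Proposition}
\newenvironment{preuve}{\noindent{\it Proof:}}{\hfill$\Box$\medskip}
\newenvironment{preuvelemme}{\noindent{\it Proof of the lemma:}}{\hfill$\blacksquare$\medskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sha}{\operatorname{Sha}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\BS}{\operatorname{BS}}
\newcommand{\Fr}{\operatorname{Fr}}

\title{Brauer--Siegel Theorems for Abelian Varieties over Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

We prove a Brauer--Siegel theorem, with an optimal error term, for the pull-backs of an abelian variety over $\F_q(t)$ by the Artin--Schreier maps $t\mapsto t^{q^m}-t$. It comes from an estimate for leading coefficients on the critical line which requires no knowledge of the $L$-function or of the monodromy. We then show that the Brauer--Siegel ratio can tend to any number in $[0,1]$ if the dimension grows slowly. Finally, we exhibit elliptic curves of rank one whose points of infinite order all have height superpolynomial in the height of the curve.

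The classical theorem and its generalisations deal with the residue of a zeta function at the edge of the critical strip. Hindry \cite{Hin}, Kunyavski\u\i\ and Tsfasman \cite{KT}, and Hindry and Pacheco \cite{HP} asked what happens for abelian varieties. The class number is then replaced by the order of the Tate--Shafarevich group, and the residue by a value at the centre of the strip. To our knowledge, the expected asymptotic formula had been proved only for particular families, whose $L$-functions are given by Gauss, Jacobi or Kloosterman sums, or which are dominated by products of Fermat-type curves.

We do not settle the prediction of \cite{HP} that the ratio can tend to $0$ in fixed dimension. Our arithmetic statement assumes, as is usual, that the Tate--Shafarevich groups are finite, and it has a mild hypothesis at infinity in dimension greater than one. The analytic estimate and the two families of examples are unconditional. We begin with the known results, then state ours, prove the analytic estimate, and end with the arithmetic.

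\section{Around the Brauer--Siegel theorem}

Throughout, $p$ is the characteristic of $\F_q$, $K=\F_q(t)$, and $\ell\neq p$ is a prime. We identify $\bar{\mathbb{Q}}_\ell$ with $\mathbb{C}$, and $\Fr$ is the geometric Frobenius. If a nonzero rational function $L(T)$ has order $\rho$ at $T_0\neq0$, we put
$$L^*(T_0)=\lim_{T\to T_0}\frac{L(T)}{(1-T/T_0)^{\rho}}.$$

\subsection{Case of global fields}

Tsfasman and Vl\u adu\c t \cite{TV} computed the limit of $\log\varkappa/g$, where $\varkappa$ is the residue and $g$ the genus, in asymptotically exact families. For number fields they assumed GRH or a normality condition. Lebacque \cite{Leb} obtained an error term by means of a uniform Mertens theorem, and treated the residue at $s=\dim X$ for varieties $X$ over $\F_q$. Zero-free half-planes for all Dedekind zeta functions have since been announced (see \cite{Liu}); we do not use them.

At the centre of the strip, the Riemann hypothesis still gives an upper bound \cite{Zyk}. It does not give the matching lower bound, since a zero may be extremely close to the central point without being equal to it.

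\subsection{Case of abelian varieties}

Let $A/K$ be an abelian variety of dimension $g$. Write $L(A,T)$ for its $L$-function, $L^*(A)$ for the leading coefficient at $T=1/q$, and $\tau(A)$ for the product of the Tamagawa numbers. Put $H(A)=q^{\deg\omega_A}$, where $\omega_A$ is the line bundle of invariant volume forms on the N\'eron model. The height pairing $\langle\,,\rangle$ and the regulator $\Reg(A)$ are normalised to take rational values.

\begin{theo}[Tate, Milne, Kato--Trihan \cite{KaT}]\label{BSD}
If $L(A,1/q)\neq0$, then $\Sha(A)$ is finite. If $\Sha(A)$ is finite, then the rank of $A(K)$ is the order of $L(A,T)$ at $1/q$, and
$$L^*(A)=\frac{|\Sha(A)|\Reg(A)}{H(A)}\cdot\frac{\tau(A)\,q^g}{|A(K)_{\rm tors}|\,|A^\vee(K)_{\rm tors}|}.$$
\end{theo}

The Brauer--Siegel ratio is
$$\BS(A)=\frac{\log\big(|\Sha(A)|\Reg(A)\big)}{\log H(A)}.$$

\begin{theo}[Hindry--Pacheco \cite{HP}]
As $E$ runs through the elliptic curves over $K$ with finite $\Sha(E)$ and $H(E)\to\infty$, one has $0\leq\liminf\BS(E)\leq\limsup\BS(E)=1$.
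\end{theo}

The limit is known to be $1$ for several Kummer families \cite{HP,GrL,UlB}, and for the Artin--Schreier families of \cite{GrA,GW,GU}. The work closest to ours is that of Griffon \cite{GrA}. His $L$-functions are products indexed by Kloosterman angles, and he combines the equidistribution of these angles with a Liouville bound. We borrow this strategy. The new difficulty is that the monodromy group is unknown and may be disconnected. Moreover, some eigenvalues may stay constant on a component and approach the central point as $m$ varies.

\section{Central values and their relation to the BS theorem}

For $m\geq2$, put $Q=q^m$ and $\wp_m(t)=t^{Q}-t$. The map $\wp_m$ is \'etale over $\mathbb{A}^1$ and totally ramified at infinity. Implied constants depend on the sheaf or the abelian variety, and on $T_0$, but never on $m$.

\begin{theo}[Central estimate]\label{CE}
Let $\cF$ be a lisse $\bar{\mathbb{Q}}_\ell$-sheaf on a dense open subset $U$ of $\mathbb{A}^1_{\F_q}$, pure of integer weight $w$. Assume that the polynomials $\det(1-T\Fr_u|\cF)$ have their coefficients in the ring of integers of a single number field. Put $L_m(T)=L(\wp_m^{-1}U,\wp_m^*\cF,T)$. Then, for every algebraic number $T_0$ with $|T_0|=q^{-(w+1)/2}$,
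$$\log|L_m^*(T_0)|=\cO\left(\frac{q^m\log m}{m}\right).$$
\end{theo}

The degree of $L_m$ is in general of order $q^m$, and this is also the order of the bound given by integrality alone. The theorem applies to the cohomology of any smooth projective family over $U$. For abelian varieties it gives our main result.

\begin{theo}[Explicit BS theorem]\label{EBS}
Let $A/K$ be any abelian variety, and let $A_m/K$ be its pull-back by $\wp_m$.
\begin{enumerate}
\item One has $\log|L^*(A_m)|=\cO(q^m\log m/m)$.
\item Assume that $g=1$, or that $A$ becomes semistable over a tame extension of $K_\infty$ (which is automatic if $p>2g+1$). For all $m$ such that $\Sha(A_m)$ is finite,
$$\log\big(|\Sha(A_m)|\Reg(A_m)\big)=\log H(A_m)+\cO\left(\frac{q^m\log m}{m}\right).$$
\item Assume in addition that $A$ is not isotrivial, or that it has bad reduction at some finite place. Then, for large such $m$,
$$\BS(A_m)=1+\cO\left(\frac{\log m}{m}\right).$$
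\end{enumerate}
\end{theo}

The error term cannot be improved in general; see the end of Section~4.

In the classical theorem the degree $n$ of the field may grow, provided that $n/\log|\mathrm{Discr}|\to0$. The corresponding hypothesis here is $\dim A/\log H(A)\to0$. It does not suffice, as we shall deduce from the computation of $\Sha$ for constant curves, an idea due to Milne \cite{Mil}.

\begin{theo}\label{CEX}
Let $q$ be odd and $0\leq\theta\leq1$. There are principally polarised abelian varieties $B_m/K$ with $B_m(K)=0$ and $\Sha(B_m)$ finite, such that
$$H(B_m)\to\infty,\qquad\dim B_m=\cO(\log\log H(B_m)),\qquad\BS(B_m)\to\theta.$$
For $\theta=0$ one can take $\Sha(B_m)=0$.
\end{theo}

A Brauer--Siegel theorem does not tell which of the two factors is large. Hindry's question \cite{Hin} about the difficulty of computing Mordell--Weil groups leads one to expect very large generators. We know of no earlier family, over a fixed global field, in which their height is proved to exceed every power of $\log H$.

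\begin{theo}\label{REG}
There is an absolute constant $c>0$ with the following property. Let $p$ be odd, and let $d>3$ be a prime modulo which $p$ is a primitive root. The curve
$$E_d:\ y^2=x(x+1)(x+t^d)$$
has rank one over $\F_p(t)$ and $H(E_d)=p^{(d+1)/2}$. Every point $P\in E_d(\F_p(t))$ of infinite order satisfies
$$\langle P,P\rangle\geq\frac1{2d}\,p^{\,c\sqrt d/\log d}.$$
\end{theo}

By Heath-Brown \cite{HB}, there are infinitely many such $d$ for every $p$ with at most two exceptions. The preprint \cite{OAI} announces that there is no exception. The $p$-adic input for Theorem~\ref{REG} is entirely due to Ulmer \cite{Ul3}, who builds on ideas of Shioda and Dummigan. What we add is a lower bound for his combinatorial invariant in terms of a Dirichlet $L$-value at $1$.

\section{Proof of the central estimate}

\subsection{Factorisation of the $L$-function}

Fix a nontrivial additive character $\psi$ of $\F_p$, and extend it to all finite fields by the trace. Let $x$ be a closed point of $\mathbb{A}^1$ of degree $k$, and let $a\in\F_{q^k}$ lie above it. Put
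$$L_x(T)=L(U\otimes\F_{q^k},\cF\otimes\mathcal{L}_{\psi(at)},T).$$

\begin{lemme}\label{fact}
One has $L_m(T)=\prod_{\deg x\mid m}L_x(T^{\deg x})$.
\end{lemme}

\begin{preuvelemme}
For the trace form on $\F_{q^n}$, the orthogonal complement of the image of $\wp_m$ is $\F_{q^n}\cap\F_Q$. So $u\in\F_{q^n}$ has $\sum_{a\in\F_{q^n}\cap\F_Q}\psi(au)$ preimages in $\F_{q^n}$, and
$$\log L_m(T)=\sum_{a\in\F_Q}\ \sum_{n:\,a\in\F_{q^n}}\frac{T^n}{n}\sum_{u\in U(\F_{q^n})}\mathrm{Tr}(\Fr_u|\cF)\,\psi(au).$$
The $k$ conjugates of an element $a$ of degree $k$ together contribute $\log L_x(T^k)$.
\end{preuvelemme}

Let $\cG$ be the constructible sheaf on the $a$-line obtained by applying $R^1\mathrm{pr}_{2!}$ to $\cF\otimes\mathcal{L}_{\psi(at)}$ on $U\times\mathbb{A}^1$. Its stalks are the groups $H^1_c(\bar U,\cF\otimes\mathcal{L}_{\psi(at)})$. The group $H^0_c$ vanishes. The group $H^2_c$ vanishes for all but finitely many $a$, because $\cF$ has finitely many geometric constituents. There is therefore a dense open set $W$ on which $\cG$ is lisse and
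$$L_x(T)=\det(1-T\Fr_x|\cG).$$
By Deligne \cite[3.3.1, 3.4.1]{Del}, the irreducible constituents of $\cG|_W$ are pure, of integer weights at most $w+1$.

\begin{lemme}\label{liou}
Let $a\in W(\F_{q^k})$, let $\alpha$ be an eigenvalue of the Frobenius of $\F_{q^k}$ on $\cG_a$, and put $\lambda=\alpha T_0^k$. Then $\lambda=1$ or $\log|1-\lambda|=\cO(k)$.
\end{lemme}

\begin{preuvelemme}
The polynomial $\det(1-T\Fr|\cG_a)$ has bounded degree. It is also an Euler product whose coefficients are integers of a fixed number field. Hence $\alpha$ is an algebraic integer of bounded degree, and its conjugates have modulus at most $q^{k(w+1)/2}$. So $\lambda$ has bounded degree and logarithmic height $\cO(k)$. Liouville's inequality applies, and $|\lambda|\leq1$.
\end{preuvelemme}

For $a\in W(\F_Q)$, put
$$\Lambda(a)=\sum_{\lambda\neq1}\big|\log|1-\lambda|\big|,$$
the sum being taken over the numbers $\lambda$ of Lemma~\ref{liou} with $k=m$. The heart of the proof is the following bound.

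\begin{prop}\label{key}
One has $\sum_{a\in W(\F_Q)}\Lambda(a)=\cO(Q\log m)$.
\end{prop}

It is enough to treat one irreducible constituent $\cH$ of $\cG|_W$ at a time. If $\cH$ has weight at most $w$, then $|\lambda|\leq q^{-1/2}$, and each $a$ contributes $\cO(1)$. We assume from now on that $\cH$ has weight $w+1$, and we denote its rank by $n$.

\subsection{Constant and moving eigenvalues}

We recall some facts from \cite[1.3, 2.2, 3.5]{Del}; see also \cite[Ch.~9]{KS}. One can write $\cH=\gamma^{\deg}\otimes\cH_0$, where $\det\cH_0$ has finite order. The sheaf $\cH_0$ is pure of weight $0$. Its arithmetic monodromy group $G$ is reductive, and the geometric monodromy group $G_{\rm geom}$ is a normal subgroup of finite index. Let $\Gamma$ be a maximal compact subgroup of $G$, with Haar probability measure $\mu$, and put $\Gamma_{\rm geom}=\Gamma\cap G_{\rm geom}$. The semisimple part of the Frobenius at $a\in W(\F_Q)$ defines a conjugacy class $\theta_a$ in $\Gamma$.

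Put $\beta=\gamma T_0$. This number has modulus $1$. It is algebraic, as one sees from the determinant of any Frobenius. The numbers $\lambda$ coming from $\cH$ are the eigenvalues of $\beta^m\theta_a$.

For each connected component $\Omega$ of $\Gamma$, let $C_\Omega(T)$ be the greatest common divisor of the polynomials $\det(1-T\theta)$, $\theta\in\Omega$, normalised by $C_\Omega(0)=1$. Write
$$\det(1-T\theta)=C_\Omega(T)\,R(T,\theta)\qquad(\theta\in\Omega).$$
We call \emph{constant} the eigenvalues of $\theta$ accounted for by $C_\Omega$, and \emph{moving} the others. Elements of finite order are dense in a compact Lie group, so the constant eigenvalues form a finite set of roots of unity.

For $|z|=1$, the function $R(z,\cdot)$ is a class function on $\Gamma$, bounded by $2^n$. On each component it is a linear combination of the coefficients of $\det(1-T\theta)$. It is therefore real analytic. By the definition of $C_\Omega$, it does not vanish identically on any component.

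\begin{lemme}\label{small}
There is $\kappa>0$ such that, uniformly for $|z|=1$ and $0<\delta\leq1$,
$$\mu\{\theta\in\Gamma:\ |R(z,\theta)|\leq\delta\}=\cO(\delta^\kappa).$$
\end{lemme}

\begin{preuvelemme}
Fix $(z_0,\theta_0)$. By analyticity, we can choose local coordinates at $\theta_0$ and an integer $j\geq0$ with the following property: the $j$-th derivative, in the first coordinate, of the real or the imaginary part of $R(z_0,\cdot)$ is nonzero at $\theta_0$. This derivative stays bounded away from $0$ when $z$ is near $z_0$ and $\theta$ is in a small coordinate box.

If $j=0$, the box does not meet our set for small $\delta$. If $j\geq1$, we use van der Corput's sublevel estimate: a real function with $|f^{(j)}|\geq\eta$ on an interval satisfies $|f|\leq\delta$ on a set of length $\cO_j((\delta/\eta)^{1/j})$. By Fubini's theorem, the box contributes $\cO(\delta^{1/j})$. Finitely many such neighbourhoods cover the compact set of pairs $(z,\theta)$.
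\end{preuvelemme}

We now transfer this estimate to the Frobenius classes.

\begin{lemme}\label{count}
There is $D>0$ such that, uniformly for $|z|=1$ and $0<\delta\leq1$,
$$\#\{a\in W(\F_Q):\ |R(z,\theta_a)|\leq\delta\}=\cO\big(Q\,\delta^{\kappa/2}+\delta^{-D}\sqrt Q\big).$$
\end{lemme}

\begin{preuvelemme}
Put $M=\lceil\delta^{-2}\rceil$ and
$$\varphi(\theta)=\big(1-4^{-n}|R(z,\theta)|^2\big)^M.$$
Then $0\leq\varphi\leq1$. Where $|R|\leq\delta$, Bernoulli's inequality gives $\varphi\geq1/2$. Where $|R|\geq\sqrt\delta$, we have $\varphi\leq\exp(-4^{-n}/\delta)$. Lemma~\ref{small} thus gives $\int\varphi\,d\mu=\cO(\delta^{\kappa/2})$. It remains to bound $\sum_a\varphi(\theta_a)$.

The constants and all the functions $|R(z,\cdot)|^2$ lie in one finite-dimensional space $V$ of functions on $\Gamma$, stable under left and right translations. Let $D$ be its dimension. The products of $M$ elements of $V$ span a space which contains $\varphi$, is stable under translations, and has dimension at most $(M+1)^D$. Expand $\varphi=\sum_\rho b_\rho\chi_\rho$ in irreducible characters. When $b_\rho\neq0$, that space contains all the matrix coefficients of $\rho$. Hence
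$$\sum_{b_\rho\neq0}(\dim\rho)^2\leq(M+1)^D.$$
As $\sum|b_\rho|^2\leq1$, the Cauchy--Schwarz inequality yields $\sum|b_\rho|\dim\rho=\cO(\delta^{-D})$.

The terms with $\rho$ trivial on $\Gamma_{\rm geom}$ add up to the mean of $\varphi$ over the coset $\theta\Gamma_{\rm geom}$. This mean is at most $[\Gamma:\Gamma_{\rm geom}]\int\varphi\,d\mu$. These terms contribute $\cO(Q\delta^{\kappa/2})$.

Any other $\rho$ has no invariants under $G_{\rm geom}$, since this subgroup is normal. The sheaf $\rho(\cH_0)$ is then pure of weight $0$ and has $H^2_c=0$. At each point of the boundary of $W$, its breaks are at most the largest break of $\cH_0$. The Grothendieck--Ogg--Shafarevich formula gives $\dim H^1_c=\cO(\dim\rho)$, with a constant independent of $\rho$. By Deligne's theorem,
$$\sum_{a\in W(\F_Q)}\chi_\rho(\theta_a)=\cO(\dim\rho\cdot\sqrt Q).$$
These terms contribute $\cO(\delta^{-D}\sqrt Q)$.
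\end{preuvelemme}

\noindent{\it Proof of Proposition~\ref{key}:}
A constant eigenvalue $\xi$ gives $\lambda=\xi\beta^m$, where $\xi$ lies in a fixed finite set of algebraic numbers. By Baker's theorem \cite{BW}, either $\lambda=1$ or $|1-\lambda|\geq m^{-C}$, with $C$ independent of $m$. So the constant eigenvalues contribute $\cO(Q\log m)$.

For the moving eigenvalues, apply Lemma~\ref{count} with $z=\beta^m$ and $\delta=m^{-2/\kappa}$. For all but $\cO(Q/m)$ points $a$, we have $|R(\beta^m,\theta_a)|>\delta$. Each moving eigenvalue at such a point satisfies $|1-\lambda|\geq2^{-n}\delta$, and contributes $\cO(\log m)$. Each of the remaining $\cO(Q/m)$ points contributes $\cO(m)$, by Lemma~\ref{liou}.\hfill$\Box$

\subsection*{End of the proof}

We take leading coefficients at $T_0$ in Lemma~\ref{fact}.

The points $x\notin W$ give finitely many fixed rational functions, and contribute $\cO(1)$ to $\log|L_m^*(T_0)|$. At a point $x\in W$ of degree $k$, a factor $1-\alpha T^k$ contributes $\log k$ if $\lambda=1$, and $\log|1-\lambda|$ otherwise.

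There are $\cO(\sqrt Q)$ points whose degree is a proper divisor of $m$. By Lemma~\ref{liou} they contribute $\cO(m\sqrt Q)$. There are at most $Q/m$ points of degree $m$, and each corresponds to $m$ elements of $W(\F_Q)$. Therefore
$$\big|\log|L_m^*(T_0)|\big|\leq\frac1m\sum_{a\in W(\F_Q)}\Lambda(a)+\cO\left(\frac{Q\log m}{m}\right),$$
and Proposition~\ref{key} proves Theorem~\ref{CE}.\hfill$\Box$

\medskip

To see that the bound is attained, let $q=p$ be odd, and let $A$ be the quadratic twist by $t$ of an elliptic curve over $\F_p$ of trace $0$. Suppose that $4\mid m$. The quadratic Gauss sums over $\F_Q$ are $\pm\sqrt Q$, with a sign given by the quadratic character of $a$. So asymptotically half of the points of degree $m$ give the factor $(1-(qT)^m)^2$, and the others give $(1+(qT)^m)^2$. Thus $\log L^*(A_m)\sim Q\log m/m$.

\section{Proof of the BS theorems}

\subsection{In fixed dimension}

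We prove Theorem~\ref{EBS}.

(1) Let $U\subset\mathbb{A}^1$ be the set of places of good reduction, and let $\cF$ be the $H^1$ of the abelian scheme over $U$. Theorem~\ref{CE} applies with $w=1$ and $T_0=1/q$.

The function $L(A_m,T)$ differs from $L_m(T)$ by the Euler factors at the places outside $\wp_m^{-1}U$. These are $\infty$ and the prime factors of a polynomial of degree $\cO(Q)$, so there are $\cO(Q/m)$ of them. At such a place $v$, the Frobenius eigenvalues have modulus at most $q^{\deg v/2}$. The Euler factor at $T=1/q$ is thus bounded above and below, and (1) follows.

(2) By Theorem~\ref{BSD}, we have to bound the torsion and the Tamagawa numbers.

Fix a closed point $v\in U$ at which the $p$-rank of $A$ takes its generic value. Let $v'$ be a point above $v$. Then $\deg v'\leq pm\deg v$. Reduction at $v'$ is injective on torsion of order prime to $p$. It is also injective on $p$-power torsion. Indeed, as the $p$-rank is constant, the connected part of $A_m[p^j]$ over the completed local ring has a connected generic fibre, hence no nonzero point. The Weil bound now gives $\log|A_m(K)_{\rm tors}|=\cO(m)$. The same holds for the dual.

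N\'eron models commute with \'etale base change. So each of the $\cO(Q/m)$ finite bad places of $A_m$ has a bounded Tamagawa number.

At infinity, if $g=1$, the Tamagawa number is at most $4$ or the order of the pole of $j(A_m)$. It is therefore $\cO(Q)$. In the tame case, work over the strict henselisation, and let $e$ be the degree of a tame extension over which $A$ is semistable. Then $A_m$ becomes semistable over an extension of degree $e$ as well. Its component group there has order $\cO(Q^g)$, since we have made a base change of ramification index $Q$ on a fixed semistable variety. The kernel of the map between the two component groups of $A_m$ is killed by $e$, because the trace preserves identity components. As $p\nmid e$, and the prime-to-$p$ part of a component group has at most $2g$ generators, this kernel has order at most $e^{2g}$.

Altogether $\log\tau(A_m)=\cO(Q/m)$, which proves (2).

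(3) The integer $\deg\omega_A$ is the sum of the stable height $h_{\rm st}(A)\geq0$ and of local terms $c_v\deg v\geq0$, where $c_v$ is the base change conductor. One has $c_v=0$ exactly when $A$ is semistable at $v$. Pulling back by $\wp_m$ multiplies the stable height by $Q$. It also multiplies by $Q$ the sum over the finite places, since $\wp_m$ is \'etale there. Hence
$$\deg\omega_{A_m}\geq Q\Big(h_{\rm st}(A)+\sum_{v\neq\infty}c_v\deg v\Big).$$
If $A$ is not isotrivial, then $h_{\rm st}(A)>0$ by \cite[Ch.~XI]{MB}. If $A$ is isotrivial, a place of bad reduction cannot be semistable. In both cases $\log H(A_m)\gg Q$, and (3) follows from (2).\hfill$\Box$

\subsection{In growing dimension}

We prove Theorem~\ref{CEX}. Put $r=q^m$ and $\varepsilon=(-1)^{(r-1)/2}$. The curve $C:y^2=t^r-t$ has genus $(r-1)/2$. Up to sign, its Frobenius eigenvalues over $\F_r$ are quadratic Gauss sums. Over $\F_{r^2}$ they are therefore all equal to $\varepsilon r$.

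Choose an integer $b$ prime to $2p$, with $1\leq b<4r$, in such a way that $\log b/\log r\to\theta$. For $\theta=0$ take $b=1$. The integer $a=\varepsilon(2r-b)$ is prime to $p$, and $|a|<2r$. By Deuring's theorem, it is the trace of an elliptic curve $E/\F_{r^2}$. Since $a$ is odd, $E$ has no rational point of order $2$.

Let $E'$ be the quadratic twist of $E$ by $t^r-t$ over $\F_{r^2}(t)$. Its $L$-function is that of $H^1(E)\otimes H^1(C)$, so
$$L(E',T)=(1-\varepsilon raT+r^4T^2)^{r-1},\qquad L(E',r^{-2})=(b/r)^{r-1}.$$
By Theorem~\ref{BSD}, $\Sha(E')$ is finite and $E'$ has rank $0$. A torsion point of $E'$ corresponds to a constant map $C\to E$ which is equal to its opposite, hence to a rational $2$-torsion point of $E$. So $E'$ has no nonzero rational point.

The bad fibres of $E'$ are $r+1$ fibres of type $I_0^*$, all at rational places. This gives $H(E')=r^{r+1}$. Their Tamagawa numbers are equal to $|E(\F_{r^2})[2]|=1$. Theorem~\ref{BSD} now reads
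$$|\Sha(E')|=b^{\,r-1}.$$

Let $B_m$ be the Weil restriction of $E'$ to $K$. It is principally polarised and has dimension $2m$. It has the same rational points, the same Tate--Shafarevich group and the same height $H=r^{r+1}$ as $E'$. Thus $\dim B_m=\cO(\log\log H(B_m))$, and
$$\BS(B_m)=\frac{(r-1)\log b}{(r+1)\log r}\longrightarrow\theta.$$
This proves the theorem.\hfill$\Box$

\subsection{The regulator}

We prove Theorem~\ref{REG}. Put $N=d-1$. As $d$ divides $p^{N/2}+1$, the rank formula of \cite[\S5]{Ul1} shows that $E_d(\F_p(t))$ has rank one. The bad fibres are of type $I_{2d}$ at $0$, $I_2$ at the $d$-th roots of unity, and $I_{2d}^*$ at infinity \cite{GrL}. This gives the value of $H(E_d)$. By the formula for the local contributions to the height, it also shows that $2d\langle P,P\rangle$ is an integer.

For $x\in(\mathbb{Z}/d)^\times$, put $s(x)=1$ if $x$ has a representative in $(0,d/2)$, and $s(x)=-1$ otherwise. Given a base point $i\in(\mathbb{Z}/d)^\times$, define
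$$a_0=0,\qquad a_j=a_{j-1}+s(p^{j-1}i)\qquad(1\leq j\leq N).$$
We have $a_N=0$. We may thus choose $i$ so that all the $a_j$ are nonnegative. Put
$$\mathcal{M}=E_d(\F_p(\mu_d,t))\otimes\mathbb{Z}_p,\qquad\Delta=\mathrm{Gal}\big(\F_p(\mu_d,t)/\F_p(t^d)\big).$$
The following is the case of a single orbit in Ulmer's results.

\begin{theo}[Ulmer {\cite[\S\S2.8, 3.1]{Ul3}}]\label{ULM}
The $\mathbb{Z}_p$-module $\mathcal{M}$ is free of rank $N$, and $\mathcal{M}/p\mathcal{M}$ is an irreducible $\F_p[\Delta]$-module. The discriminant of the height pairing on $\mathcal{M}$ has $p$-adic valuation $2\sum_{j=1}^Na_j$.
\end{theo}

\begin{lemme}\label{div}
All the values of the height pairing on $\mathcal{M}$ are divisible by $p^h$, where $h=\max_ja_j$.
\end{lemme}

\begin{preuvelemme}
Let $h'$ be the least valuation of a value of the pairing. The reduction of $p^{-h'}\langle\,,\rangle$ is a nonzero $\Delta$-invariant form on the irreducible module $\mathcal{M}/p\mathcal{M}$. It is therefore nondegenerate, and Theorem~\ref{ULM} gives $Nh'=2\sum_ja_j$.

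Since $p^{N/2}\equiv-1\pmod d$, we have $a_{j+N/2}=a_{N/2}-a_j$ for $0\leq j\leq N/2$. Hence $2\sum_ja_j=Na_{N/2}$. As the $a_j$ are nonnegative, the same relation shows that $a_{N/2}=h$. So $h'=h$.
\end{preuvelemme}

\begin{lemme}\label{walk}
Let $\chi$ be the character modulo $d$ with $\chi(p)=e^{2\pi i/N}$. Then $h\geq\pi^{-2}\sqrt d\,|L(1,\chi)|$.
\end{lemme}

\begin{preuvelemme}
Put $\zeta=\chi(p)$ and $S=\sum_{j=1}^N(a_j-a_{j-1})\zeta^j$. Summing by parts, with $a_0=a_N=0$, we get
$$|S|=|1-\zeta|\,\Big|\sum_{j=1}^{N-1}a_j\zeta^j\Big|\leq\frac{2\pi}{N}\cdot Nh=2\pi h.$$
On the other hand, $\chi$ is odd and primitive. The classical formula for half-interval character sums gives
$$|S|=\Big|\sum_xs(x)\chi(x)\Big|=2\,\Big|\sum_{0<x<d/2}\chi(x)\Big|=\frac{2\sqrt d}{\pi}\,|2-\chi(2)|\,|L(1,\chi)|.$$
We conclude because $|2-\chi(2)|\geq1$.
\end{preuvelemme}

As $d>3$, the character $\chi$ is not real. It has no exceptional zero, and so $|L(1,\chi)|\gg1/\log d$ with an absolute constant \cite[Theorem 11.4]{MV}. If $P$ has infinite order, then $2d\langle P,P\rangle$ is a positive integer. By Lemma~\ref{div} it is divisible by $p^h$, and by Lemma~\ref{walk} we have $h\gg\sqrt d/\log d$. This proves Theorem~\ref{REG}.\hfill$\Box$

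\medskip

We end with the limits of these arguments. Lemma~\ref{liou} uses the fact that additive characters have bounded order, so the proof of Theorem~\ref{CE} does not extend to the Kummer maps $t\mapsto t^{q^m-1}$. The varieties of Theorem~\ref{CEX} have unbounded dimension. Finally, the heights in Theorem~\ref{REG} are superpolynomial in $\log H$, but our bound is far below a power of $H$, which is the size one expects for a typical generator.

\end{document}
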